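\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\title[The final clustering of the MBO scheme]{The final clustering of the MBO scheme: large data limit and local minimality}
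\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the two-class MBO scheme returns on a large random geometric graph when it is run until it stops. We add a constant bias to the thresholds and record, for each data point, the bias at which its final label switches. This function converges uniformly and at an algebraic rate to a deterministic Lipschitz function, in the joint limit of many data points, small step size and many iterations. The result holds in every dimension, for every smooth positive density, and for all Lipschitz forcing terms and initial scores. For almost every bias the output is asymptotically close to a local minimizer of the limiting weighted perimeter functional. In dimensions up to seven it converges to a single strict local minimizer with $C^2$ boundary. In these dimensions, without forcing and for a generic density, a vanishing bias leads to a strict local minimizer from every smooth initial clustering.

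\medskip

\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 53E10 (primary), 35B40, 35D40, 35R02, 49Q20, 62H30.
\end{abstract}

\maketitle

\section{Introduction}

The scheme of Merriman, Bence and Osher~\cite{MBO} computes mean curvature flow by alternating diffusion with thresholding. Bertozzi and her coauthors~\cite{MKB,GGOB} turned it into a method for clustering and classifying data. For two classes, one builds a weighted graph on the data and chooses a graph Laplacian $\Delta$, a step size $h$, a forcing term $f$ which encodes any known labels, and a first guess $\chi$ with values in $\{0,1\}$. Then two steps are repeated.
\begin{enumerate}
\item \textbf{Diffusion}. Compute $e^{-h\Delta}\chi$.
\item \textbf{Thresholding}. Give the label $1$ to the points where $e^{-h\Delta}\chi\ge\frac12-\sqrt h f$, and the label $0$ to the others.
\end{enumerate}
After finitely many iterations no label changes any more. This paper is about the clustering obtained at that moment.

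By an observation of Esedo\={g}lu and Otto~\cite{EO}, each iteration lowers an energy. Laux and Lelmi~\cite{LL1} studied this energy for $n$ independent samples from a density $\rho$ on a closed manifold $M$. They proved that if first $n\to\infty$ and then $h\downarrow0$, it $\Gamma$-converges, up to normalization, to
\[
F(E)=\int_{\partial^*E}\rho^2\,d\mathcal H^{k-1}-\int_E f\rho^2\,d\operatorname{Vol},\qquad k=\dim M.
\]
Their motivation was the expectation that the output of the algorithm is close to a local minimizer of $F$. This does not follow from $\Gamma$-convergence, which controls minimizers, and local minimizers whose neighborhood of minimality does not shrink. The algorithm stops at any fixed point, whether it is minimizing or not.

In~\cite{LL2} the same authors showed that the two-class dynamics converges to the viscosity solution of weighted mean curvature flow. This is a graph version of the theorems of Evans~\cite{Ev} and Barles and Georgelin~\cite{BG}; see~\cite{LU,Kr} for related later results. Such theorems describe the first $O(1/h)$ iterations. They do not describe the output, because near an unstable critical point the discretization error decides on which side the iteration passes and whether it gets stuck.

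The long-time behavior of the limiting flow is itself only partly understood. White~\cite{Wh00} treated mean convex flows. Ilmanen, Sternberg and Ziemer~\cite{ISZ} treated almost every level set of the equilibria of a Dirichlet problem. Mramor and Sun~\cite{MS} constructed piecewise flows in closed three-manifolds which vanish or subconverge to stable minimal surfaces. For the level set equation with forcing, Jang, Kwon, Mitake and Tran~\cite{JKMT} proved convergence under a condition on the forcing term which gives a time-independent gradient bound.

We determine the output by considering all constant shifts $f+\lambda$ of the forcing term at once, with the same shift in the threshold that defines the first guess. We call $\lambda$ the \emph{bias}. The final cluster grows with $\lambda$, so it is a sublevel set of a function $\Lambda_n$ on the data. Our main result, Theorem~\ref{thm:main}, states that $\Lambda_n$ converges uniformly to a deterministic Lipschitz function $\Lambda$. The estimate is explicit in the sample size, the bandwidth, the step size and the number of iterations, and it requires no nondegeneracy. Theorems~\ref{thm:loc}, \ref{thm:strict} and~\ref{thm:unsup} then relate the sublevel sets of $\Lambda$ to local minimizers. For two classes and almost every bias, this confirms the expectation behind~\cite{LL1}. To our knowledge it is the first theorem which identifies the large data limit of the final clustering.

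The proof has three ingredients. First, the distance $r$ between two flows whose biases differ by $\delta$ satisfies $r'\ge\delta-Kr$. A change of bias therefore dominates a discretization error of comparable size \emph{for all times}. Second, by energy dissipation the scheme soon reaches an almost fixed point, and such a point separates all later iterates with a slightly smaller bias from all later iterates with a slightly larger one. This gives convergence as $t\to\infty$ with a rate, for the flow as well as for the scheme. Third, the limit sets for different biases are strict barriers for one another. They enclose local minimizers, and differentiating them in $\lambda$ produces a positive strict supersolution of the Jacobi equation.

Several of the tools are known. Barriers built from the distance function go back to Evans, Soner and Souganidis~\cite{ESS}, and were applied to the MBO scheme by Goto, Ishii and Ogawa~\cite{GIO}. Generic convergence in ordered systems, and stable equilibria between strict sub- and supersolutions, are themes of Hirsch~\cite{Hi} and Matano~\cite{Ma}. Encoding a nested family of prescribed curvature problems in one function is familiar from total variation minimization~\cite{Ch} and from~\cite{ISZ}.

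\medskip

Section~\ref{sec:scheme} defines the algorithm and Section~\ref{sec:main} states the main results. Section~\ref{sec:unsup} treats clustering without forcing. Section~\ref{sec:disc} discusses the scope of the results. Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:proofs} contains the proofs. The Appendix proves an estimate for the graph heat semigroup.

\section{The MBO scheme for data clustering}\label{sec:scheme}

Let $M\subset\R^m$ be a closed, connected, smooth submanifold of dimension $k\ge2$. Let $X_1,X_2,\dots$ be independent with law $\rho\operatorname{Vol}$, where $\rho$ is smooth and positive, and put $V_n=\{X_1,\dots,X_n\}$. As in~\cite{LL2} we use a compactly supported kernel. Let $\eta:[0,\infty)\to[0,\infty)$ be nonincreasing, zero on $(1,\infty)$, and continuous and positive at $0$. For $\epsilon>0$ set $w_{ii}=0$ and
\[
w_{ij}=\frac1{\epsilon^{k}}\eta\Big(\frac{|X_i-X_j|}{\epsilon}\Big)\quad(i\ne j),\qquad d_i=\frac1n\sum_jw_{ij}.
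\]
The random walk Laplacian
\[
\Delta_nv(X_i)=\frac1{\epsilon^2nd_i}\sum_jw_{ij}\big(v(X_i)-v(X_j)\big)
\]
is self-adjoint for $\langle v,v'\rangle=\frac1n\sum_id_iv(X_i)v'(X_i)$. We write
\[
\eta_0=\int_{\R^k}\eta(|y|)\,dy,\quad\eta_2=\int_{\R^k}\eta(|y|)y_1^2\,dy,\quad\kappa=\frac{\eta_2}{2\eta_0},\quad\tau=\kappa h.
\]
The input of the algorithm is a forcing term $f_n:V_n\to\R$ and an initial score $u_n:V_n\to\R$. Both may depend on the sample.

\begin{algorithm}[MBO scheme with bias $\lambda$]\label{algo}
Put $\chi^0_\lambda=\one_{\{u_n+\lambda\ge0\}}$ and $S=e^{-h\Delta_n}$. Given $\chi^l_\lambda$, define $\chi^{l+1}_\lambda=T_\lambda\chi^l_\lambda$ as follows.
\begin{enumerate}
\item \textbf{Diffusion}. Compute $S\chi^l_\lambda$.
\item \textbf{Thresholding}. Let $\chi^{l+1}_\lambda$ be the characteristic function of
\[
\Big\{S\chi^l_\lambda\ge\tfrac12-\sqrt{\tfrac{\tau}{4\pi}}\,(f_n+\lambda)\Big\}.
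\]
\end{enumerate}
\end{algorithm}

This is the two-class semi-supervised scheme of~\cite[Section 4]{LL1}, with the forcing term multiplied by a convenient constant. Since $S$ preserves positivity, $T_\lambda\chi$ is nondecreasing in $\chi$ and in $\lambda$.

\begin{lemma}[\cite{EO,GGOB}]\label{lem:diss}
Let $\cE(\chi)=\langle1-\chi,S\chi\rangle-\sqrt{\tau/\pi}\,\langle f_n+\lambda,\chi\rangle$ and $D^l=\chi^{l+1}_\lambda-\chi^l_\lambda$. Then
\[
\cE(\chi^{l+1}_\lambda)+\langle D^l,SD^l\rangle\le\cE(\chi^l_\lambda).
\]
In particular the sequence $\chi^l_\lambda$ is eventually constant.
\end{lemma}

\begin{proof}
The left side minus the right side equals $2\langle D^l,\frac12-\sqrt{\tau/4\pi}(f_n+\lambda)-S\chi^l_\lambda\rangle$, and every summand is nonpositive. The operator $S$ is positive definite, and there are finitely many labelings.
\end{proof}

We denote the final labeling by $\chi^\infty_\lambda$. For $N\in\{1,2,\dots,\infty\}$ we define the \emph{critical bias}
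\[
\Lambda_n^N(x)=\inf\{\lambda\in\R:\ \chi^N_\lambda(x)=1\},\qquad x\in V_n.
\]
After $N$ iterations, $x$ has the label $1$ if $\lambda>\Lambda^N_n(x)$ and the label $0$ if $\lambda<\Lambda_n^N(x)$.

\section{Main results}\label{sec:main}

Fix Lipschitz functions $f,u_0:M\to\R$. For $h,\epsilon\in(0,\frac12)$ we measure the discretization error by
\[
\theta_n=\sqrt{h\log\tfrac1h}+\sqrt{\frac{\log n}{n\epsilon^{k+2}}}+\sqrt{\frac{\epsilon\log\frac1\epsilon}{h^{3/2}}}+\max_{V_n}|f_n-f|+\max_{V_n}|u_n-u_0|.
\]

\begin{theorem}[Large data limit of the output]\label{thm:main}
There are a Lipschitz function $\Lambda:M\to\R$, depending only on $M,\rho,f,u_0$, and a constant $C_*$, depending also on $\eta$, with the following property. For every $n\ge2$ and $\epsilon\in(0,\frac12)$ there is an event of probability at least $1-n^{-2}$ on which
\begin{equation}\label{eq:main}
\max_{V_n}|\Lambda^N_n-\Lambda|\le\delta_n:=C_*\Big(\theta_n+(Nh)^{-\frac1{k+3}}\Big)
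\end{equation}
for all $N\in\{1,2,\dots,\infty\}$ and all $h,f_n,u_n$ with $\theta_n\le1/C_*$.
\end{theorem}

The second term of $\theta_n$ tends to zero exactly under the bandwidth condition of~\cite{LL1}. As an example, let $f_n=f$, $u_n=u_0$, $s=n^{-1/(5k+12)}$, $h=s^2$ and $\epsilon=s^5$. Then $\delta_n\le Cs\sqrt{\log n}$ for every $N\ge n^{1/3}$.

The function $\Lambda$ comes from forced mean curvature flow. Let $\mu=\rho^2\operatorname{Vol}$, and let $\divv_\mu X=\rho^{-2}\divv(\rho^2X)$ and $\cM\varphi=|\nabla\varphi|\divv_\mu(\nabla\varphi/|\nabla\varphi|)$. Let $u_\lambda$ be the viscosity solution of
\begin{equation}\label{eq:ls}
\partial_tu_\lambda=\cM u_\lambda+(f+\lambda)|\nabla u_\lambda|,\qquad u_\lambda(\cdot,0)=u_0+\lambda.
\end{equation}
The set $\{u_\lambda>0\}$ moves with outward velocity $f+\lambda-H$. Here $H=\divv_\mu\nu$ is the weighted mean curvature and $\nu$ is the outer normal.

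\begin{theorem}[Long-time limit of the flow]\label{thm:flow}
There is a constant $C$ such that for all $\lambda\in\R$, $x\in M$ and $t>0$,
\begin{align*}
u_\lambda(x,t)\ge0&\ \Longrightarrow\ \Lambda(x)\le\lambda+Ct^{-\frac1{k+3}},\\
u_\lambda(x,t)\le0&\ \Longrightarrow\ \Lambda(x)\ge\lambda-Ct^{-\frac1{k+3}}.
\end{align*}
\end{theorem}

Thus the scheme and the flow both select the set
\[
\Omega_\lambda=\{\Lambda<\lambda\},
\]
up to the level set $\{\Lambda=\lambda\}$. This level set is null for all but countably many $\lambda$, and for these $\lambda$ the large data limit and the long-time limit commute.

Let $\Per$ be the perimeter with weight $\rho^2$, and let
\[
F_\lambda(E)=\Per(E)-\int_E(f+\lambda)\,d\mu.
\]
A set $E$ of finite perimeter is a \emph{local minimizer} if $F_\lambda(E)\le F_\lambda(E')$ for all $E'$ close enough to $E$ in $L^1$. It is \emph{strict} if equality forces $E'=E$ almost everywhere. For $a<b$ let $\cC(a,b)$ be the class of sets $E$ such that $\{\Lambda<a\}\subset E\subset\{\Lambda\le b\}$ up to null sets.

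\begin{theorem}[Local minimizers]\label{thm:loc}
Let $a<\lambda<b$. Then $F_\lambda$ attains its minimum on $\cC(a,b)$. Every minimizer is a local minimizer of $F_\lambda$, and it is strict if it is the only minimizer in $\cC(a,b)$.
\end{theorem}

From now on $\epsilon$, $h$ and $N$ may depend on $n$. We say that labelings of $V_n$ \emph{converge to} a set $E$ if the proportion of data points at which they differ from $\one_E$ tends to zero. When $\partial E$ is null, this is the $TL^1$-convergence used in~\cite{LL1}.

\begin{corollary}[Consistency]\label{cor}
Assume that $\delta_n\to0$ almost surely. Then almost surely the following statements hold.
\begin{enumerate}[(i)]
\item If $\{\Lambda=\lambda\}$ is null, the outputs $\chi^N_\lambda$ converge to $\Omega_\lambda$.
\item For every $\lambda$ and all large $n$, there is a local minimizer $G_n$ of $F_\lambda$ such that $\chi^N_\lambda=\one_{G_n}$ at all data points outside $\{|\Lambda-\lambda|\le\delta_n\}$. For almost every $\lambda$ this exceptional set has measure at most $C_\lambda\delta_n$.
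\end{enumerate}
\end{corollary}

In the dimensions in which perimeter minimizers have no singularities, the limit is itself a local minimizer.

\begin{theorem}[Strict local minimality]\label{thm:strict}
Let $k\le7$. For almost every $\lambda\in\R$ the set $\Omega_\lambda$ is a strict local minimizer of $F_\lambda$. Its boundary is $\{\Lambda=\lambda\}$, and it is a closed embedded hypersurface, possibly empty, of class $C^{2,\alpha}$ for all $\alpha<1$, with $H=f+\lambda$. For small $\delta$, every point of $\{|\Lambda-\lambda|\le\delta\}$ lies within distance $C_\lambda\delta$ of $\partial\Omega_\lambda$.
\end{theorem}

For such $\lambda$, the output therefore agrees with $\one_{\Omega_\lambda}$ at every data point farther than $C_\lambda\delta_n$ from $\partial\Omega_\lambda$.

\begin{remark}
The hypotheses cover forcing terms obtained by Lipschitz learning, as proposed in~\cite[Section 4]{LL1}, whenever the propagated labels converge uniformly to a Lipschitz function. Calder~\cite{Ca} proved such convergence on the torus. A natural initial score is then $u_n=f_n$.
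\end{remark}

\section{Unsupervised learning}\label{sec:unsup}

Without labeled data one takes $f=0$, and the functional of interest is $F_0=\Per$. The value $\lambda=0$ can be exceptional in the results above. A bias which vanishes in the limit is enough to resolve this.

Note that $\Per$ is the perimeter for the metric of $M$ multiplied by $\rho^{4/(k-1)}$. The words minimal and stable refer to this metric. We call $\rho$ \emph{bumpy} if no closed immersed minimal hypersurface has a nontrivial Jacobi field. By White's theorem for a conformal class~\cite[Theorem 2.1 and Section 3]{Wh17}, bumpy densities are generic in the sense of Baire.

\begin{theorem}\label{thm:unsup}
Let $k\le7$ and $f=0$, and let $u_0$ be smooth with $0$ as a regular value. Assume that $\delta_n\to0$ almost surely.
\begin{enumerate}[(i)]
\item Up to null sets, $\{\Lambda<0\}$ and $\{\Lambda\le0\}$ are open sets $E^-$ and $E^+$ whose boundaries are smooth, embedded, stable minimal hypersurfaces, possibly empty.
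\item If $\rho$ is bumpy, then $E^-$ and $E^+$ are strict local minimizers of $\Per$.
\item Let $\lambda_n\to0$. Almost surely, the outputs $\chi^N_{\lambda_n}$ converge to $E^+$ if $\lambda_n>\delta_n$ for large $n$, and to $E^-$ if $\lambda_n<-\delta_n$ for large $n$.
\end{enumerate}
\end{theorem}

Every open set with smooth boundary has the form $\{u_0>0\}$ for such a function $u_0$. So no genericity of the initial clustering is needed.

\section{Discussion}\label{sec:disc}

\subsection{Exceptional biases}
On the round sphere with constant density, let $f=0$ and let $u_0$ be the height function. For $\lambda=0$ the flow stays at a hemisphere, which is not a local minimizer. For $\lambda>0$ it fills the sphere, and for $\lambda<0$ it vanishes. Hence $\Lambda\equiv0$, and exceptional biases do occur.

In general, Theorem~\ref{thm:main} determines the output at bias $\lambda$ away from $\{\Lambda=\lambda\}$. It also shows that on $\{\Lambda=\lambda\}$ the labels are reversed by a change of bias of order $\delta_n$. In particular, in the setting of Theorem~\ref{thm:unsup}, the output of the unbiased scheme lies asymptotically between $E^-$ and $E^+$, and converges if these sets coincide. We do not study here when they coincide.

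\subsection{Which minimizers occur}
Let $f$ be smooth, and let $E$ be a smooth critical point of $F_\lambda$ with positive definite second variation. Let $u_0+\lambda$ be the signed distance to $\partial E$, positive in $E$. Small deformations of $\partial E$ along a positive first eigenfunction are stationary barriers for all nearby biases. It follows that $\Omega_\lambda=E$. So every nondegenerate local minimizer is the limit of the output for some input.

\subsection{Inexact diffusion}
Suppose that each diffusion step is computed with an arbitrary error of at most $\delta\sqrt{\tau/4\pi}$ in the maximum norm. By induction, the iterates lie between the exact iterates for the biases $\lambda-\delta$ and $\lambda+\delta$. Thus the labels still obey the bounds given by~\eqref{eq:main}, with $\delta_n+\delta$ in place of $\delta_n$, however long the algorithm runs. This applies to the usual truncation of the spectrum of $\Delta_n$ at a level $\omega$, for which the error is at most $C\sqrt n\,e^{-h\omega}$.

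\subsection{Limitations}
The proofs use the order structure of the two-class problem and do not apply to the general multiclass scheme. For $k\ge8$ we show that $\Omega_\lambda$ is a limit of local minimizers, but not that it is one. We do not claim that the exponents in~\eqref{eq:main} are optimal.

\section{Preliminaries}\label{sec:prelim}

In what follows the biases range over a fixed bounded interval. The letters $c,C,K$ denote positive constants which depend only on this interval and on $M,\rho,\eta,f,u_0$. Distances are geodesic, $D_r(x)$ is the open ball, and $\dist(x,\emptyset)=\infty$. We fix $r_0\in(0,1)$ smaller than half the injectivity radius.

\subsection{Heat semigroups}
Let $\cL=\divv_\mu\nabla$ and $P_s=e^{s\cL}$. The Gaussian bounds for the heat kernel of a closed manifold and for its derivatives give, for $0<s\le2$ and $j=1,2,3$,
\begin{gather}
P_s\one_{M\setminus D_r(x)}(x)\le Ce^{-r^2/(Cs)},\qquad\|P_s\phi\|_\infty\le Cs^{-k/4}\|\phi\|_{L^2(\mu)},\label{eq:gauss}\\
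\begin{gathered}
\|P_s\phi-\phi\|_\infty\le C\sqrt s\Lip\phi,\qquad\|\nabla P_s\phi\|_\infty\le Cs^{-1/2}\|\phi\|_\infty,\\
\|\nabla^jP_s\phi\|_\infty\le Cs^{-(j-1)/2}\Lip\phi.
\end{gathered}\label{eq:smooth}
\end{gather}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:graph}
Let $\sigma=\sqrt{\log n/(n\epsilon^{k+2})}$ and assume that $\sigma+\epsilon\le c$. With probability at least $1-n^{-2}$ all degrees are positive and, for all $\tau=\kappa h\le1$ and all Lipschitz $\phi:M\to[0,1]$,
\[
\max_{V_n}|e^{-h\Delta_n}\phi-P_\tau\phi|\le C\big(\sigma\sqrt\tau+\epsilon\log\tfrac1\epsilon\,\Lip\phi\big).
\]
\end{lemma}

We also use Algorithm~\ref{algo} with $V_n,S,f_n,u_n$ replaced by $M,P_\tau,f,u_0$. We call this the \emph{scheme on $M$}. Its iterates are defined at every point. It is monotone, and it satisfies the inequality of Lemma~\ref{lem:diss} for the scalar product of $L^2(\mu)$.

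\subsection{Weak flows and their distance functions}
For the viscosity theory of~\eqref{eq:ls} we refer to~\cite{ES,CGG,Il,Gi}. We use only the existence of a continuous solution. One is obtained as a limit of solutions of $\partial_tu=W(\divv_\mu(\nabla u/W)+f+\lambda)$, where $W=(|\nabla u|^2+\varepsilon^2)^{1/2}$ and the data are smoothed. Their gradients are uniformly bounded on bounded time intervals.

\begin{definition}
Let $g:M\to\R$ be Lipschitz. A closed set $Z\subset M\times[0,\infty)$, with time slices $Z(t)$, is a \emph{$g$-subflow} if the following two conditions hold.
\begin{enumerate}[(a)]
\item If $\varphi$ is smooth and $\varphi|_Z$ has a local maximum at $(x,t)$, with $t>0$ and $\nabla\varphi(x,t)\ne0$, then $\partial_t\varphi\ge\cM\varphi-g|\nabla\varphi|$ at $(x,t)$.
\item If $0\le t-t'\le1$ and $x\in Z(t)$, then $\dist(x,Z(t'))\le C\sqrt{t-t'}$.
\end{enumerate}
\end{definition}

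The sets
\[
A_\lambda=\{u_\lambda\ge0\},\qquad B_\lambda=\{u_\lambda\le0\}
\]
are subflows for $g=f+\lambda$ and $g=-(f+\lambda)$, respectively. Condition (a) is the standard fact that their characteristic functions are viscosity subsolutions. Condition (b) follows by comparison with shrinking balls. Only these two functions $g$ occur below.

For a subflow $Z$ put $d(x,t)=\dist(x,Z(t))$. This function is lower semicontinuous. The following lemma is the Riemannian form of a well-known fact~\cite{ESS,Il}.

\begin{lemma}\label{lem:dist}
Let $Z$ be a $g$-subflow. Suppose that a smooth function $\varphi$ touches $d$ from below at $(x,t)$, where $t>0$ and $0<d(x,t)<r_0$. Then at this point
\[
|\nabla\varphi|=1,\qquad\partial_t\varphi\ge\cL\varphi-g-Kd.
\]
\end{lemma}

\begin{proof}
Let $y_0\in Z(t)$ be nearest to $x$ and put $d_0=d(x,t)$. Then $\varphi(\cdot,t)$ touches the smooth function $\dist(\cdot,y_0)$ from below at $x$. Hence $\nu=\nabla\varphi$ is the unit tangent of the geodesic from $y_0$ to $x$, and $\nabla^2\varphi(\nu,\nu)\le0$.

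Let $\Pi$ be parallel transport along this geodesic, and let $\Theta=\exp_x\circ\,\Pi\circ\exp_{y_0}^{-1}$. The first and second variation formulas for length give
\[
\dist(y,\Theta y)\le d_0+Cd_0\dist(y,y_0)^2
\]
near $y_0$. For $(y,t')\in Z$ near $(y_0,t)$ we have $\varphi(\Theta y,t')\le\dist(y,\Theta y)$. Therefore
\[
\psi(y,t')=\varphi(\Theta y,t')-Cd_0\dist(y,y_0)^2
\]
has a local maximum on $Z$ at $(y_0,t)$. There $\nabla\psi=\Pi^{-1}\nu$, and
\[
\cM\psi\ge\operatorname{tr}_{\nu^\perp}\nabla^2\varphi(x,t)+\nabla\log\rho^2(x)\cdot\nu-Cd_0\ge\cL\varphi(x,t)-Cd_0.
\]
Condition (a) and the Lipschitz continuity of $g$ give the claim.
\end{proof}

\subsection{Local minimizers}
The first lemma passes from minimality under a constraint to minimality in $L^1$. Results of this kind are well known; compare~\cite{MR}.

\begin{lemma}\label{lem:L1}
Let $O\subset M$ be open, and let $G$ minimize $F_\lambda$ among the sets which agree with $G$ on $O$. Assume that $G$ has no perimeter in the $r$-neighborhood of $O$, for some $r>0$. If $\mu(E\triangle G)$ is small enough and $F_\lambda(E)\le F_\lambda(G)$, then $E$ agrees with $G$ on $O$. Hence $G$ is a local minimizer, and it is strict if it is the only constrained minimizer.
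\end{lemma}

\begin{proof}
Let $O_s$ be the $s$-neighborhood of $O$. Put $\beta(s)=\mu((E\triangle G)\cap O_s)$ and $E_s=(G\cap O_s)\cup(E\setminus O_s)$. For almost every $s\in(0,r)$,
\[
F_\lambda(G)\le F_\lambda(E_s)\le F_\lambda(E)-\Per(E;O_s)+\beta'(s)+C\beta(s).
\]
The isoperimetric inequality for $(E\triangle G)\cap O_s$ gives $c\beta^{1-1/k}\le\Per(E;O_s)+\beta'$. Since $\beta$ is small, we obtain $\beta'\ge c\beta^{1-1/k}$. If $\beta(r/2)>0$, this forces $\beta(r)\ge cr^k$, which is false when $\mu(E\triangle G)$ is small.
\end{proof}

The second lemma is the usual curvature estimate for stable hypersurfaces; see~\cite{ZZ} for the case of constant mean curvature. It rests on a theorem of Schoen and Simon~\cite{SS}: for $3\le k\le7$, a connected, properly embedded, stable minimal hypersurface of $\R^k$ with Euclidean volume growth is a hyperplane.

\begin{lemma}\label{lem:cpt}
Let $k\le7$. Let $G_j$ be local minimizers of $F_{\lambda_j}$, with $\lambda_j$ and $\Per(G_j)$ bounded. Then $\partial G_j$ is an embedded $C^{2,\alpha}$ hypersurface with $H=f+\lambda_j$.

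A subsequence of the boundaries converges in the Hausdorff sense to a closed set $\Sigma$. Each $p\in\Sigma$ is the center of a coordinate cylinder in which, for large $j$, $\partial G_j$ is a union of graphs $v_1^j<\dots<v_q^j$ over a disc. These converge in $C^2$ to $C^{2,\alpha}$ graphs $v_1\le\dots\le v_q$, all of which pass through $p$.
\end{lemma}

\begin{proof}
The set $G_j$ minimizes $F_{\lambda_j}$ in small balls. Its regularity follows from the theory of almost minimizers~\cite{Mag} and from Schauder estimates, since $f$ is Lipschitz. Second differences of $F_{\lambda_j}$ along normal variations give
\[
\int_{\partial G_j}|\mathrm{II}|^2\phi^2\rho^2\le\int_{\partial G_j}\big(|\nabla\phi|^2+C\phi^2\big)\rho^2,
\]
where $\mathrm{II}$ is the second fundamental form and $C$ depends on $f$ only through its Lipschitz norm.

We claim that $|\mathrm{II}|$ is bounded uniformly in $j$. For $k=2$ this follows from the equation. For $k\ge3$, suppose it fails, and rescale at a point of maximal curvature so that this maximum becomes $1$. By Schauder estimates a subsequence converges locally in $C^2$ to a nonflat minimal hypersurface of $\R^k$. The limit is proper and has Euclidean volume growth, by the monotonicity formula and the bound on the perimeter. It is embedded by the strong maximum principle, and stable by the inequality above. This contradicts the theorem of Schoen and Simon.

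So the boundaries are locally unions of boundedly many graphs with uniform $C^{2,\alpha}$ bounds. The limit graphs through $p$ are tangent to one another, because they are limits of disjoint graphs. The other limit graphs miss a small cylinder around $p$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{One diffusion step}
Let $\Phi$ be the standard normal distribution function, with $\Phi(\infty)=1$. The following estimate requires no smoothness of the flow.

\begin{lemma}\label{lem:step}
Let $\tau\le\frac12$ and $C\sqrt{\tau\log(1/\tau)}\le r\le r_0/2$, with $C$ large. Let $Z$ be a $g$-subflow and let $t\ge0$. Let $\phi:M\to[0,1]$ be continuous and zero on $\{d(\cdot,t)\le r\}$. Then for all $x\in M$,
\[
P_\tau\phi(x)\le\Phi\Big(\frac{d(x,t+\tau)-r+\tau(g(x)+Kr)}{\sqrt{2\tau}}\Big)+\tau^2.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\tau^2/3$. By~\eqref{eq:gauss} and the lower bound on $r$,
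\begin{equation}\label{eq:tail}
P_s\one_{M\setminus D_{r/4}(y)}(y)\le\zeta\qquad\text{for }y\in M,\ 0<s<2\tau.
\end{equation}
Fix $x$. Choose a continuous $\psi:M\to[0,2]$ which is $0$ on $D_{r/4}(x)$ and $2$ outside $D_{r/2}(x)$. Then $P_s\psi(x)\le2\zeta$, and $P_s\psi\ge1$ outside $D_r(x)$. Put $b=g(x)+Kr$, with $K$ so large that the conclusion of Lemma~\ref{lem:dist} implies $\partial_t\varphi-\cL\varphi+b\ge0$ at points of $D_r(x)$ where $0<d<2r$. For $\alpha>0$ define on $M\times(0,2\tau)$
\[
U(y,s)=\Phi\Big(\frac{d(y,t+s)-r+bs}{\sqrt{2s}}\Big),\qquad Y=P_s(\phi-\psi)-U-\frac\alpha{2\tau-s}.
\]
It suffices to prove $Y\le\zeta$, and then to let $\alpha\downarrow0$ at the point $(x,\tau)$.

The function $Y$ is upper semicontinuous. Its upper limit as $(y,s)\to(y_0,0)$ is nonpositive: either $\phi(y_0)=0$, or $d(y_0,t)>r$ and $U\to1$. So if $\sup Y>\zeta$, the supremum is attained at some point $(y,s)$ with $0<s<2\tau$. This point has three properties.
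\begin{itemize}
\item $y\in D_r(x)$, since otherwise $P_s\psi(y)\ge1$.
\item $d(y,t+s)<2r$, since otherwise $U(y,s)\ge1-\zeta$.
\item $d(y,t+s)>r/2$. Otherwise condition (b) gives $d(y,t)\le3r/4$, so $\phi=0$ on $D_{r/4}(y)$, and $P_s\phi(y)\le\zeta$ by~\eqref{eq:tail}.
\end{itemize}
The smooth function $W=P_s(\phi-\psi)-\alpha/(2\tau-s)-\sup Y$ touches $U$ from below at $(y,s)$, with a value in $(0,1)$. Near this point write $W=\Phi((\varphi-r+bs)/\sqrt{2s})$. Then $\varphi$ is smooth and touches $d(\cdot,t+\cdot)$ from below. Using $|\nabla\varphi|=1$ and $\Phi''(z)=-z\Phi'(z)$, we obtain at $(y,s)$
\[
-\frac\alpha{(2\tau-s)^2}=(\partial_s-\cL)W=\frac{\Phi'}{\sqrt{2s}}\big(\partial_s\varphi-\cL\varphi+b\big)\ge0.
\]
This is a contradiction.
\end{proof}

\subsection{Comparison for all times}
Consider Algorithm~\ref{algo} on $V=V_n$, or the scheme on $V=M$, in which case $f_n=f$ and $u_n=u_0$. We call the scheme \emph{$\theta$-accurate} if $\tau\le\frac12$, if the three numbers $\sqrt{\tau\log(1/\tau)}$, $\sup_V|f_n-f|$ and $\sup_V|u_n-u_0|$ are at most $\theta$, and if
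\[
\sup_V|S\phi-P_\tau\phi|\le\theta\sqrt\tau+\theta^2\tau^{3/2}\Lip\phi
\]
for all Lipschitz $\phi:M\to[0,1]$. The scheme on $M$ is $\sqrt{\tau\log(1/\tau)}$-accurate. On the event of Lemma~\ref{lem:graph}, the graph scheme is $C\theta_n$-accurate when $\theta_n$ is small.

\begin{proposition}\label{prop:comp}
There are constants $c_1,C_1>0$ with the following property. If the scheme is $\theta$-accurate and $C_1\theta\le\delta\le1$, then for all $l\ge0$ and $x\in V$,
\begin{align*}
\chi^l_\lambda(x)=1&\ \Longrightarrow\ \dist(x,B_{\lambda+\delta}(l\tau))>c_1\delta,\\
\chi^l_\lambda(x)=0&\ \Longrightarrow\ \dist(x,A_{\lambda-\delta}(l\tau))>c_1\delta.
\end{align*}
\end{proposition}

\begin{proof}
Let $Z=B_{\lambda+\delta}$, so that $g=-(f+\lambda+\delta)$. Put $r=c_1\delta$ and $\gamma=\delta\tau/8$. We choose first $c_1$ small and then $C_1$ large. Then Lemma~\ref{lem:step} applies, and we have $Kr\le\delta/8$ and $\gamma\le r$. We show by induction on $l$ that
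\begin{equation}\label{eq:ind}
\chi^l_\lambda(x)=1\ \Longrightarrow\ d(x,l\tau)>r+\gamma.
\end{equation}

If $\chi^0_\lambda(x)=1$ and $y\in Z(0)$, then $u_0(x)-u_0(y)\ge\delta-\theta\ge\delta/2$. This gives~\eqref{eq:ind} for $l=0$, since $u_0$ is Lipschitz.

Assume~\eqref{eq:ind} for some $l$. The function $\phi=\min\{1,(d(\cdot,l\tau)-r)_+/\gamma\}$ is $\gamma^{-1}$-Lipschitz, and $\chi^l_\lambda\le\phi$ on $V$. Let $x\in V$ satisfy $d(x,(l+1)\tau)\le r+\gamma$. We use accuracy, Lemma~\ref{lem:step} and the inequality $\Phi(z)\le\frac12+z/\sqrt{2\pi}+|z|^3$ to get
\begin{align*}
S\chi^l_\lambda(x)&\le\Phi\Big(\sqrt{\tfrac\tau2}\,\big(g(x)+\tfrac\delta4\big)\Big)+\tau^2+\theta\sqrt\tau+\frac{8\theta^2}\delta\sqrt\tau\\
&\le\frac12-\sqrt{\frac\tau{4\pi}}\,\Big(f(x)+\lambda+\frac{3\delta}4-C\theta\Big)\\
&<\frac12-\sqrt{\frac\tau{4\pi}}\,\big(f_n(x)+\lambda\big).
\end{align*}
Hence $\chi^{l+1}_\lambda(x)=0$, which completes the induction. The second implication follows in the same way, with $1-\chi^l_\lambda$ and $Z=A_{\lambda-\delta}$, because $S1=1$.
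\end{proof}

\subsection{The long-time limit}
The next proposition compares two flows at two \emph{different} times.

\begin{proposition}\label{prop:long}
There is $\delta_0>0$ such that for $0<\delta\le\delta_0$ and all $t,t'\ge C\delta^{-k-3}$,
\[
\dist\big(A_{\lambda-2\delta}(t),B_{\lambda+2\delta}(t')\big)\ge c_1\delta/2.
\]
\end{proposition}

\begin{proof}
We use the scheme on $M$, with the small step $\tau$ defined by $C_1\sqrt{\tau\log(1/\tau)}=\delta$.

Step 1. An almost fixed point. We have $|\cE|\le C$ on characteristic functions. By Lemma~\ref{lem:diss}, for every $N$ there is $l<N$ such that $\|P_{\tau/2}D^l\|^2_{L^2(\mu)}\le C/N$. By~\eqref{eq:gauss},
\begin{equation}\label{eq:almost}
\|P_\tau\chi^{l+1}_\lambda-P_\tau\chi^l_\lambda\|_\infty\le C\tau^{-k/4}N^{-1/2}\le\delta\sqrt{\tau/4\pi},
\end{equation}
provided that $N=\lceil C\tau^{-k/2-1}\delta^{-2}\rceil$ with $C$ large. Since $\tau$ is comparable to $\delta^2/\log(1/\delta)$, we have $N\tau\le C\delta^{-k-3}$.

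Step 2. Separation of the later iterates. Put $\bar\chi=\chi^{l+1}_\lambda=T_\lambda\chi^l_\lambda$. By~\eqref{eq:almost},
\[
T_{\lambda-\delta}\bar\chi\le\bar\chi\le T_{\lambda+\delta}\bar\chi
\]
at every point. We also have $\chi^{l+1}_{\lambda-\delta}\le\bar\chi\le\chi^{l+1}_{\lambda+\delta}$. Monotonicity and induction give
\[
\chi^i_{\lambda-\delta}\le\bar\chi\le\chi^j_{\lambda+\delta}\qquad\text{for all }i,j\ge N.
\]

Step 3. Conclusion. Let $i,j\ge N$ and $x\in A_{\lambda-2\delta}(i\tau)$. Proposition~\ref{prop:comp} gives $\chi^i_{\lambda-\delta}(x)=1$. Hence $\chi^j_{\lambda+\delta}(x)=1$, and the same proposition gives $\dist(x,B_{\lambda+2\delta}(j\tau))>c_1\delta$. By condition (b), passing to general times costs at most $C\sqrt\tau$. This is less than $c_1\delta/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Step 1. Construction of $\Lambda$. Define the closed sets
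\[
A^\infty_\lambda=\bigcap_{T>0}\overline{\bigcup_{t\ge T}A_\lambda(t)},\qquad B^\infty_\lambda=\bigcap_{T>0}\overline{\bigcup_{t\ge T}B_\lambda(t)}.
\]
Their union is $M$. Let $R=\max|u_0|$. By condition (b), $B_\lambda$ is empty for $\lambda>R$ and $A_\lambda$ is empty for $\lambda<-R$. Proposition~\ref{prop:long} gives
\begin{equation}\label{eq:gap}
\dist(A^\infty_\lambda,B^\infty_{\lambda'})\ge c_1(\lambda'-\lambda)/8\qquad\text{if }0<\lambda'-\lambda\le4\delta_0.
\end{equation}
In particular $A^\infty_\lambda\subset M\setminus B^\infty_{\lambda'}\subset A^\infty_{\lambda'}$ for such pairs, and hence for all $\lambda<\lambda'$. We set
\[
\Lambda(x)=\inf\{\lambda:\ x\in A^\infty_\lambda\}\in[-R,R].
\]
Then
\begin{equation}\label{eq:levels}
\{\Lambda<\lambda\}\subset A^\infty_\lambda\subset\{\Lambda\le\lambda\},\qquad\{\Lambda>\lambda\}\subset B^\infty_\lambda\subset\{\Lambda\ge\lambda\}.
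\end{equation}
By~\eqref{eq:gap} and~\eqref{eq:levels}, $\Lambda$ is Lipschitz.

Step 2. The rate. Let $\delta\le\delta_0$, $t\ge C\delta^{-k-3}$ and $x\in A_\lambda(t)$. Letting $t'\to\infty$ in Proposition~\ref{prop:long}, we find $x\notin B^\infty_{\lambda+4\delta}$. So $\Lambda(x)\le\lambda+4\delta$. This proves the first implication for $|\lambda|\le R$ and large $t$. For $|\lambda|\le R$ and bounded $t$ it holds after enlarging $C$, and for $|\lambda|>R$ it is trivial. The second implication is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Lemma~\ref{lem:graph}, with $\theta_n$ small. If $|\lambda|>R+1$, then $\chi^0_\lambda$ is constant and the iteration does not change it. Hence $|\Lambda^N_n|\le R+1$, and it suffices to consider $|\lambda|\le R+2$.

Let $N<\infty$, and apply Proposition~\ref{prop:comp} with $\delta=C\theta_n$. If $\chi^N_\lambda(x)=1$, then $u_{\lambda+\delta}(x,N\tau)>0$. Theorem~\ref{thm:flow} yields
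\[
\Lambda(x)\le\lambda+\delta+C(N\tau)^{-\frac1{k+3}}.
\]
If $\chi^N_\lambda(x)=0$, we obtain the corresponding lower bound. For fixed $\lambda$ the sequence $\chi^N_\lambda$ is eventually constant, so both bounds extend to $N=\infty$. Letting $\lambda$ tend to $\Lambda^N_n(x)$ from above and from below gives~\eqref{eq:main}.
\end{proof}

\subsection{Local minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The class $\cC(a,b)$ contains $\Omega_s$ for $a<s<b$. Since $\Lambda$ is Lipschitz, almost all of these sets have finite perimeter. So the direct method gives a minimizer. Let $G$ be any minimizer. By Lemma~\ref{lem:L1} it suffices to show that $G$ omits a neighborhood of $\{\Lambda>b\}$ and contains a neighborhood of $\{\Lambda<a\}$, up to null sets. We prove the first statement. The second follows by passing to complements and using the sets $A^\infty_{a'}$ with $a'<a$.

Step 1. A stationary barrier. Fix $b'\in(b,b+1)$. We claim that $B^\infty_{b'}\times[0,\infty)$ is a subflow for $g=-(f+b')$. Condition (b) is clear, and in condition (a) the time derivative vanishes. So let $\varphi=\varphi(x)$ have a local maximum on $B^\infty_{b'}$ at $x_0$, with $\nabla\varphi(x_0)\ne0$. We may assume that the maximum is strict.

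Choose $(x_j,t_j)\in B_{b'}$ with $x_j\to x_0$ and $t_j\to\infty$. Maximize $\varphi(x)-(t-t_j)^2$ over the points of $B_{b'}$ with $x$ in a small closed ball around $x_0$ and $|t-t_j|\le1$. Every limit point of the spatial maximizers lies in $B^\infty_{b'}$. Hence the maximizers $(x_j',t_j')$ satisfy $x_j'\to x_0$ and $t_j'-t_j\to0$. Condition (a) at these points gives $0\ge\cM\varphi-g|\nabla\varphi|$ at $x_0$, as claimed.

We may assume that $B^\infty_{b'}$ is not empty. By Lemma~\ref{lem:dist}, the function $d=\dist(\cdot,B^\infty_{b'})$ satisfies
\begin{equation}\label{eq:static}
-\cL d\ge f+b'-Kd\qquad\text{in }\{0<d<r_0\}
\end{equation}
in the viscosity sense. As $d$ is locally semiconcave there, \eqref{eq:static} also holds in the sense of distributions.

Step 2. Truncation. Choose $r>0$, independently of $b'$, such that
\[
2r<r_0,\qquad2Kr<b-\lambda,\qquad2r\Lip\Lambda<b-a.
\]
Let $\psi=\min\{1,(2-d/r)_+\}$. Let $w\ge0$ be smooth with support in $\{d>0\}$. Testing~\eqref{eq:static} with $w\psi$ gives
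\[
\int w\psi\,(f+b'-Kd)\,d\mu\le\int\nabla(w\psi)\cdot\nabla d\,d\mu\le\int\psi|\nabla w|\,d\mu-\int w|\nabla\psi|\,d\mu.
\]
The set $G\subset\{\Lambda\le b\}$ has positive distance from $B^\infty_{b'}$ by~\eqref{eq:levels}. So we may let $w$ converge strictly in $BV$ to $\one_G$. Writing $|D\cdot|$ for the weighted total variation, we find that $v=(1-\psi)\one_G$ satisfies
\[
|Dv|(M)\le\int(1-\psi)\,d|D\one_G|+\int_G|\nabla\psi|\,d\mu\le\Per(G)-\int_G\psi\,(f+b'-Kd)\,d\mu.
\]
By the coarea formula,
\[
\int_0^1F_\lambda(\{v>s\})\,ds\le F_\lambda(G)-\int_G\psi\,(b'-\lambda-Kd)\,d\mu.
\]
The sets $\{v>s\}$ belong to $\cC(a,b)$, because $\psi=0$ on $\{\Lambda<a\}$. Also $b'-\lambda-Kd>0$ wherever $\psi>0$. Minimality therefore implies that $G\cap\{d<r\}$ is null. Letting $b'\downarrow b$ and using~\eqref{eq:levels}, we conclude that $G$ omits the $r$-neighborhood of $\{\Lambda>b\}$.
\end{proof}

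\begin{proof}[Proof of Corollary~\ref{cor}]
By the Borel--Cantelli lemma, \eqref{eq:main} holds almost surely for all large $n$. Then $\chi^N_\lambda=1$ on $\{\Lambda<\lambda-\delta_n\}$ and $\chi^N_\lambda=0$ on $\{\Lambda>\lambda+\delta_n\}$. Statement (i) follows from the weak convergence of the empirical measures. For (ii), apply Theorem~\ref{thm:loc} to $\cC(\lambda-\delta_n,\lambda+\delta_n)$, and recall that the monotone function $s\mapsto\mu(\Omega_s)$ is differentiable almost everywhere.
\end{proof}

\subsection{Strict local minimality}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Put $\Gamma=\{\Lambda=\lambda\}$. Almost every $\lambda$ has the following three properties.
\begin{enumerate}[(i)]
\item No point of $\Gamma$ is a local maximum or a local minimum of $\Lambda$.
\item The monotone functions $s\mapsto\mu(\Omega_s)$ and $s\mapsto\int_{-\infty}^s\Per(\Omega_{s'})\,ds'$ have finite derivatives at $\lambda$.
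\item $f$ is differentiable at $\mathcal H^{k-1}$-almost every point of $\Gamma$.
\end{enumerate}
Indeed, a function on $M$ has only countably many local extremal values. The second function in (ii) is finite by the coarea formula. Property (iii) follows from Rademacher's theorem and the coarea formula for $\Lambda$.

Fix such a $\lambda$. If $\Gamma$ is empty, then $\cC(\lambda-\delta,\lambda+\delta)$ has only one element for small $\delta$, and Theorem~\ref{thm:loc} applies. So assume $\Gamma\ne\emptyset$. Let $s_j\downarrow0$ be arbitrary; we pass to subsequences without comment. Let
\begin{align*}
G_j^+&\ \text{ minimize }F_{\lambda+2s_j}\text{ in }\cC(\lambda+s_j,\lambda+3s_j),\\
G_j^-&\ \text{ minimize }F_{\lambda-2s_j}\text{ in }\cC(\lambda-3s_j,\lambda-s_j).
\end{align*}
These sets are local minimizers by Theorem~\ref{thm:loc}. By (ii), each of the two classes contains a set $\Omega_s$ with perimeter at most $C_\lambda$. So $\Per(G_j^\pm)$ is bounded, and Lemma~\ref{lem:cpt} applies. By (i), both $\partial G_j^+$ and $\partial G_j^-$ converge to $\Gamma$ in the Hausdorff sense.

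Step 1. $\Gamma$ is an embedded hypersurface. Let $p\in\Gamma$. We may use the same cylinder around $p$ for both sequences, since in both cases the limit graphs make up $\Gamma$ near $p$. We claim that no point $x\notin\Gamma$ of the cylinder lies between two points of $\Gamma$ on its vertical line.

Suppose that $x$ does, and that $\Lambda(x)>\lambda$. Then $x$ lies strictly between two consecutive limit graphs $v_i$ and $v_{i+1}$ of $\partial G_j^+$. For large $j$ it lies in the open layer between $v_i^j$ and $v_{i+1}^j$, and outside $G_j^+$. The whole layer is then outside $G_j^+$, so it does not meet $\Gamma\subset G_j^+$. The layer is connected and projects onto the disc. Hence it lies strictly between $v_i$ and $v_{i+1}$ over the whole disc. This is impossible, since both graphs pass through $p$. If $\Lambda(x)<\lambda$, the same argument applies to $G_j^-$.

Thus $\Gamma$ is a single $C^{2,\alpha}$ graph near $p$. By (i), we have $\Lambda<\lambda$ on one side of it and $\Lambda>\lambda$ on the other. In particular $\Gamma=\partial\Omega_\lambda$.

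Step 2. The linearized equation. Choose smooth coordinates $(y,z)\in\Gamma'\times(-1,1)$ on a neighborhood of $\Gamma$, with $\Gamma'$ a smooth closed manifold, in which $\Omega_\lambda=\{z<v(y)\}$. The weighted mean curvature of a graph is given by a quasilinear elliptic operator $\mathcal H$ with smooth coefficients.

For large $j$, $\partial G_j^+$ consists of ordered graphs over the components of $\Gamma'$. They lie above $v$ and converge to $v$ in $C^2$. Let $v_j$ be either the lowest or the highest graph over each component. In both cases $G_j^+$ lies directly below it, so
\[
\mathcal H(v_j)=f(y,v_j)+\lambda+2s_j.
\]
In the limit, $\mathcal H(v)=f(y,v)+\lambda$. Subtracting, we see that $w_j=v_j-v$ solves a linear equation
\[
L_jw_j=2s_j,\qquad L_j=-a_j:\nabla^2+b_j\cdot\nabla+c_j.
\]
The coefficients $a_j$ are uniformly elliptic, and $a_j$ and $b_j$ converge uniformly. The coefficient $c_j$ contains a difference quotient of $f$. It is bounded, and it converges almost everywhere by (iii). The limit operator $L$ depends only on $v$. The same statements hold for any sequence of graphs which converge to $v$ in $C^2$ and solve the equation for some bias.

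Fix $p>k$. The Calder\'on--Zygmund estimates and interpolation give
\begin{equation}\label{eq:CZ}
\|w\|_{W^{2,p}}\le C_\lambda\big(\|L_jw\|_{L^p}+\|w\|_{L^1}\big).
\end{equation}

Step 3. $L$ is injective. Take the lowest graph. The region between $v$ and $v_j$ lies in $\{\lambda\le\Lambda\le\lambda+3s_j\}$, so (ii) gives $\|w_j\|_{L^1}\le C_\lambda s_j$. By~\eqref{eq:CZ}, $w_j/(2s_j)$ converges weakly in $W^{2,p}$ to a function $w\ge0$ with
\[
Lw=1.
\]
The strong maximum principle for $W^{2,p}$ functions~\cite[Theorem 9.6]{GT} gives $w>0$. Suppose that $L\phi=0$ and that $\phi$ is positive somewhere. Put $t=\max\phi/w>0$. Then $tw-\phi$ is nonnegative, vanishes at some point, and satisfies $L(tw-\phi)=t>0$. This contradicts the same principle. Applying this also to $-\phi$, we see that $L$ is injective. By~\eqref{eq:CZ} and compactness, it follows that for large $j$
\begin{equation}\label{eq:inv}
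\|\phi\|_{W^{2,p}}\le C_\lambda\|L_j\phi\|_{L^p}\qquad\text{for all }\phi\in W^{2,p}(\Gamma').
\end{equation}

Step 4. Conclusion. Apply~\eqref{eq:inv} to the highest graph. It shows that $G_j^+\setminus\Omega_\lambda$, and hence $\{\lambda\le\Lambda<\lambda+s_j\}$, lies within distance $C_\lambda s_j$ of $\Gamma$. The argument for $G_j^-$ is the same. Since the sequence $s_j$ was arbitrary, the last assertion of the theorem follows.

Finally, let $G_j$ be any minimizer of $F_\lambda$ in $\cC(\lambda-s_j,\lambda+s_j)$. Comparison with $\Omega_\lambda$ gives $\Per(G_j)\le\Per(\Omega_\lambda)+o(1)$. By Lemma~\ref{lem:cpt}, $\partial G_j$ therefore consists of exactly one graph $v_j$ over each component of $\Gamma'$. The difference $v_j-v$ solves an equation $L_j(v_j-v)=0$ of the type above, so $v_j=v$ for large $j$ by~\eqref{eq:inv}. Hence $\Omega_\lambda$ is the only minimizer in $\cC(\lambda-s,\lambda+s)$ for small $s$. By Theorem~\ref{thm:loc} it is a strict local minimizer.
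\end{proof}

\subsection{The scheme without forcing}

\begin{proof}[Proof of Theorem~\ref{thm:unsup}]
Step 1. A bound on the perimeter. We use~\cite[Theorem 3]{LL1}. It states that the functionals $\sqrt{\pi/\tau}\int(1-\chi)P_\tau\chi\,d\mu$ $\Gamma$-converge in $L^1$ to $\Per$ as $\tau\downarrow0$, and that they converge pointwise on sets of finite perimeter.

Let $|\lambda|$ be small, with $\{\Lambda=\lambda\}$ null. Run the scheme on $M$ with steps $\tau_j\to0$ for $N_j$ iterations, where $N_j\tau_j\to\infty$. By Proposition~\ref{prop:comp} and Theorem~\ref{thm:flow}, the results converge almost everywhere to $\one_{\Omega_\lambda}$. The energy decreases along the iteration, so
\[
F_\lambda(\Omega_\lambda)\le F_\lambda(\{u_0+\lambda\ge0\}).
\]
The right side is bounded for small $|\lambda|$, because $0$ is a regular value of $u_0$.

Step 2. Proof of (i). We treat $E^+$; the case of $E^-$ is symmetric. Let $s_j\downarrow0$, and let $G_j$ minimize $F_{2s_j}$ in $\cC(s_j,3s_j)$. By Step 1 the perimeters are bounded. The boundaries $\partial G_j$ converge in the Hausdorff sense to $\Sigma=\partial\{\Lambda\le0\}$. The limit graphs in Lemma~\ref{lem:cpt} are minimal and ordered, and they touch. So they coincide by the strong maximum principle. Thus $\Sigma$ is a smooth embedded minimal hypersurface, and the convergence is in $C^2$ with constant multiplicity on each component.

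The second variation of $F_{2s_j}$ at $G_j$ is nonnegative. For $\phi\in C^\infty(M)$ this means
\[
\int_{\partial G_j}\big(|\nabla\phi|^2-Q\phi^2\big)\rho^2\ge0,\qquad Q=|\mathrm{II}|^2+\big(\operatorname{Ric}-\nabla^2\log\rho^2\big)(\nu,\nu),
\]
with the tangential gradient. In the limit the same inequality holds on each component of $\Sigma$.

The set $\{\Lambda\le0\}\setminus\Sigma$ is a union of components of $M\setminus\Sigma$. Let $E^+$ be the interior of its closure. Then $E^+$ agrees with $\{\Lambda\le0\}$ outside $\Sigma$, and $\partial E^+$ is a union of two-sided components of $\Sigma$. This proves (i).

Step 3. Proof of (ii). If $\rho$ is bumpy, the lowest eigenvalue $\omega$ of the Jacobi operator on each component of $\partial E^+$ is positive. Let $\phi>0$ be the corresponding eigenfunction, and let $z$ be the signed distance to $\partial E^+$, positive outside. For small $|a|$ the hypersurfaces $\{z=a\phi\}$ foliate a neighborhood of $\partial E^+$. They have weighted mean curvature $a\omega\phi+O(a^2)$. So their unit normal field $X$ has $\divv_\mu X>0$ outside $\overline{E^+}$ and $\divv_\mu X<0$ in $E^+$.

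If $E$ agrees with $E^+$ outside a smaller neighborhood of $\partial E^+$, the divergence theorem gives
\[
\Per(E)-\Per(E^+)\ge\int_{E\triangle E^+}|\divv_\mu X|\,d\mu.
\]
The right side is positive unless $E=E^+$ almost everywhere. Lemma~\ref{lem:L1} now proves (ii).

Step 4. Proof of (iii). Let $\lambda_n>\delta_n$. By~\eqref{eq:main}, the output is $1$ on $\{\Lambda\le0\}$ and $0$ on $\{\Lambda>2\lambda_n\}$. For each $s>0$ and large $n$, it therefore differs from $\one_{E^+}$ only on the closed set $\Sigma\cup\{0<\Lambda\le s\}$. The measure of this set tends to zero with $s$. The weak convergence of the empirical measures gives the claim. The case $\lambda_n<-\delta_n$ is symmetric.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Step 1. Consistency of the Laplacian. This step is standard; compare~\cite{HAL}. Fix $i$ and condition on $x=X_i$. If $w_{ij}\ne0$, put $Y_j=\exp_x^{-1}X_j$, so that $|Y_j|\le2\epsilon$. In these coordinates, the volume density and the ratio of Euclidean to geodesic distance are both $1+O(\epsilon^2)$. Since $\eta$ is bounded and monotone, replacing one distance by the other changes the kernel $\epsilon^{-k}\eta(\cdot/\epsilon)$ by $O(\epsilon^2)$ in $L^1$.

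For $p=0,1,2$ the entries of $w_{ij}Y_j^{\otimes p}$ are bounded by $C\epsilon^{p-k}$ and have variance at most $C\epsilon^{2p-k}$. By Bernstein's inequality, with probability at least $1-n^{-3}$ their empirical means differ from their expectations by at most $C\sigma\epsilon^{p+1}$. Expanding $\rho$ to first order, we obtain
\begin{gather*}
d_i=\eta_0\rho(x)+O(\epsilon),\qquad\frac1{n\epsilon^2}\sum_jw_{ij}Y_j=\eta_2\nabla\rho(x)+O(\sigma+\epsilon),\\
\frac1{n\epsilon^2}\sum_jw_{ij}Y_j\otimes Y_j=\eta_2\rho(x)\,\mathrm{Id}+O(\epsilon).
\end{gather*}
With probability at least $1-n^{-2}$ this holds for all $i$. On that event Taylor's formula gives, simultaneously for all $v\in C^3(M)$,
\begin{equation}\label{eq:cons}
\max_{V_n}\big|\kappa^{-1}\Delta_nv+\cL v\big|\le C\sigma\|\nabla v\|_\infty+C\epsilon\sum_{j=1}^3\|\nabla^jv\|_\infty.
\end{equation}

Step 2. Duhamel's formula. Let $v(s)=P_{s+\epsilon^2}\phi$. By~\eqref{eq:smooth}, both $\|v(0)-\phi\|_\infty$ and $\|v(\tau)-P_\tau\phi\|_\infty$ are at most $C\epsilon\Lip\phi$. The graph semigroup is a contraction in the maximum norm. So~\eqref{eq:cons} and~\eqref{eq:smooth} give
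\[
\max_{V_n}|e^{-h\Delta_n}v(0)-v(\tau)|\le C\int_0^\tau\Big(\frac\sigma{\sqrt s}+\frac{\epsilon\Lip\phi}{s+\epsilon^2}\Big)ds\le C\big(\sigma\sqrt\tau+\epsilon\log\tfrac1\epsilon\,\Lip\phi\big).\qedhere
\]
\end{proof}

\end{document}
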